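\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\shift}[1]{\prescript{\sigma}{}{#1}}

\title{A short proof of Rostam's theorem on stuttering blocks}
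\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rostam proved that a shift-invariant block of an Ariki--Koike algebra always contains a shift-invariant multipartition and, more generally, that the least size of a shift orbit of a multipartition in a block is the size of the orbit of the block. We give a short self-contained proof, by induction on the number of nodes. Its only tool is the formula for the number of addable minus the number of removable nodes of a given residue. The proof also yields a simple construction of the multipartition.
\end{abstract}

\section{Introduction}

Consider an Ariki--Koike algebra of type $G(r,1,n)$, with quantum characteristic $e \geq 2$ and multicharge $\kappa \in (\Z/e\Z)^r$. Its Specht modules are labelled by the $r$-partitions $\bl$ of $n$. By a theorem of Lyle and Mathas~\cite{lyle-mathas}, the block of such a module is determined by, and determines, the multiset $\alpha_\kappa(\bl)$ of residues of the nodes of $\bl$.

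Suppose that $r = dp$ and $e = \eta p$, and that $\kappa_{c+d} = \kappa_c + \eta$ for every $c \in \Z/r\Z$. In this situation the Hecke algebra of $G(r,p,n)$ is the fixed point subalgebra of an automorphism of order $p$, and restriction to it is governed by two shifts. The first moves the components of an $r$-partition cyclically by $d$ places. The second adds $\eta$ to each element of a multiset of residues. Write $[\bl]$ and $[\alpha]$ for the corresponding orbits. Since $\alpha_\kappa$ intertwines the two shifts, the orbit of $\bl$ is at least as large as that of $\alpha_\kappa(\bl)$. Rostam showed that this bound is attained in every block.

\begin{theorem}[Rostam~\cite{rostam}]
\label{theorem:intro}
For every $r$-partition $\bl$, there is an $r$-partition $\bmu$ such that $\alpha_\kappa(\bmu) = \alpha_\kappa(\bl)$ and $\#[\bmu] = \#[\alpha_\kappa(\bl)]$.
\end{theorem}

The largest orbits in a block had been studied by Wada~\cite{wada}, and an analogue of Theorem~\ref{theorem:intro} in level one is given in~\cite{rostam-identifying}. The only earlier proof of Theorem~\ref{theorem:intro} known to us is the original one. It reduces to $e$-multicores, encodes them by abaci and averages the abacus parameters. It then rounds the averages to integers, by means of an existence theorem for binary matrices with given row, column and block sums, and bounds the rounding error by strong convexity.

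The proof below needs none of these steps. For each residue $i$, the number $h_i$ of addable $i$-nodes minus the number of removable $i$-nodes depends only on the multiset $\alpha$. Assume that $\alpha$ is shift-invariant. If all the $h_i$ are non-negative, we build an invariant $r$-partition greedily, one orbit of nodes at a time. If some $h_i$ is negative, we remove nodes, apply induction, and find that there is room to put the same residues back in an invariant way.

The ideas behind this argument come from Lie theory, where $h_i$ is the value of a weight on a simple coroot. Reflecting a weight into the dominant chamber, and treating dominant weights by an extremal argument, is the classical way to determine the weights of an integrable highest weight module; see Kac~\cite[Propositions 11.2 and 12.5]{kac}. For multipartitions, the family $(-h_i)_i$ is the \emph{hub} of Fayers~\cite{fayers-weights}, who used the affine Weyl group in~\cite{fayers-core} to reduce existence questions for blocks to hubs of constant sign. Treating a whole orbit of residues as one residue is the folding technique of~\cite{fss,naito-sagaki}, which Hu~\cite{hu} applied to count simple modules in type $G(r,p,n)$. Our contribution is to carry out the classical scheme directly on shift-invariant multipartitions. No result from these works, or from~\cite{rostam}, is used in the proof.

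Section~\ref{section:combinatorics} sets up the notation, proves the formula for $h_i$, and states the main theorem (Theorem~\ref{theorem:main}), from which Theorem~\ref{theorem:intro} is deduced as Corollary~\ref{corollary:orbits}. The main theorem is proved in Section~\ref{section:proof}. Section~\ref{section:application} turns the proof into an algorithm.

\section{Combinatorics}
\label{section:combinatorics}

Throughout, $d$, $\eta$ and $p$ are positive integers, $r \coloneqq dp$ and $e \coloneqq \eta p \geq 2$. We fix $\kappa = (\kappa_c)_{c \in \Z/r\Z}$ with entries in $\Z/e\Z$, and we write $\N \coloneqq \Z_{\geq 0}$.

\subsection{Multipartitions}

A \emph{node} is a triple $(a,b,c) \in \N \times \N \times \Z/r\Z$, pictured in row $a$ and column $b$ of component $c$. Its \emph{residue} is $b - a + \kappa_c \in \Z/e\Z$, and a node of residue $i$ is called an \emph{$i$-node}. Nodes are partially ordered: $(a,b,c) \leq (a',b',c')$ means that $a \leq a'$, $b \leq b'$ and $c = c'$.

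An \emph{$r$-partition} is a tuple $\bl = (\lambda^{(0)}, \dots, \lambda^{(r-1)})$ of partitions, whose parts we number from $0$. Its Young diagram is $\Y(\bl) \coloneqq \{(a,b,c) : b < \lambda^{(c)}_a\}$. Young diagrams are exactly the finite lower sets of nodes. The \emph{removable} nodes of $\bl$ are the maximal elements of $\Y(\bl)$, and its \emph{addable} nodes are the minimal elements of the complement. Thus $\bl$ always has an addable node, and we obtain a Young diagram again by removing any set of removable nodes, or by adding any set of addable nodes.

Let $Q$ be the free abelian group with basis $(\alpha_i)_{i \in \Z/e\Z}$. For $\alpha \in Q$ we write $\alpha = \sum_i n_i(\alpha)\alpha_i$ and $|\alpha| \coloneqq \sum_i n_i(\alpha)$. Let $Q^+$ be the set of elements with non-negative coordinates, and write $\beta \leq \alpha$ when $\alpha - \beta \in Q^+$. We view the residue multiset of $\bl$ as the element $\alpha_\kappa(\bl) \in Q^+$ whose $i$th coordinate is the number of $i$-nodes in $\Y(\bl)$. Finally, for $\alpha \in Q$ we put
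\[
\P_\alpha \coloneqq \{\bl : \alpha_\kappa(\bl) = \alpha\}.
\]

\subsection{Addable and removable nodes}

For $i \in \Z/e\Z$ and $\alpha \in Q$, set $\ell_i \coloneqq \#\{c : \kappa_c = i\}$ and
\begin{equation}
\label{equation:h}
h_i(\alpha) \coloneqq \ell_i + n_{i-1}(\alpha) - 2n_i(\alpha) + n_{i+1}(\alpha).
\end{equation}
The next lemma is standard (see for instance~\cite[\S 2]{fayers-core}); we prove it for completeness.

\begin{lemma}
\label{lemma:hub}
If $\bl \in \P_\alpha$, then
\[
h_i(\alpha) = \#\{\text{addable } i\text{-nodes of } \bl\} - \#\{\text{removable } i\text{-nodes of } \bl\}.
\]
\end{lemma}

\begin{proof}
Both sides equal $\ell_i$ for the empty $r$-partition. Adding a $j$-node $\gamma = (a,b,c)$ to a diagram changes the left-hand side by $\delta_{i,j+1} - 2\delta_{i,j} + \delta_{i,j-1}$. On the right-hand side, only $\gamma$ and its neighbours can change status.
\begin{itemize}
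\item The node $\gamma$ was addable and becomes removable. This contributes $-2\delta_{i,j}$.
\item The right and upper neighbours of $\gamma$ have residue $j+1$, and exactly one of them changes status. If $a = 0$ or $(a-1,b+1,c)$ is in the diagram, the right one becomes addable. Otherwise, the upper one ceases to be removable. In both cases the contribution is $\delta_{i,j+1}$.
\item Exchanging rows and columns, the lower and left neighbours contribute $\delta_{i,j-1}$.
\end{itemize}
The two sides thus change by the same amount (also when $e = 2$, where $j+1 = j-1$), and the lemma follows by induction on the number of nodes.
\end{proof}

\subsection{Shifts}

From now on $\kappa$ is assumed to be \emph{compatible} with $(d,\eta,p)$, meaning that $\kappa_{c+d} = \kappa_c + \eta$ for all $c \in \Z/r\Z$.

\begin{definition}
The \emph{shift} $\sigma$ acts on nodes, on $r$-partitions and (linearly) on $Q$ by
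\[
\sigma(a,b,c) \coloneqq (a,b,c+d), \qquad \Y(\shift{\bl}) \coloneqq \sigma\bigl(\Y(\bl)\bigr), \qquad \sigma \cdot \alpha_i \coloneqq \alpha_{i+\eta}.
\]
An $r$-partition, or an element of $Q$, is \emph{stuttering} if it is fixed by $\sigma$.
\end{definition}

Explicitly, $\shift{\bl} = (\lambda^{(r-d)}, \dots, \lambda^{(r-1)}, \lambda^{(0)}, \dots, \lambda^{(r-d-1)})$. On nodes, $\sigma$ is an automorphism of the partial order, satisfies $\sigma^p = \mathrm{id}$, and adds $\eta$ to the residue. Hence
\begin{equation}
\label{equation:equivariance}
\alpha_\kappa(\shift{\bl}) = \sigma \cdot \alpha_\kappa(\bl).
\end{equation}
Compatibility also gives $\ell_{i+\eta} = \ell_i$. So, when $\alpha$ is stuttering, both $n_i(\alpha)$ and $h_i(\alpha)$ depend only on $i$ modulo $\eta$.

Here is the main theorem. It is proved in Section~\ref{section:proof}.

\begin{theorem}
\label{theorem:main}
If $\alpha \in Q^+$ is stuttering and $\P_\alpha$ is non-empty, then $\P_\alpha$ contains a stuttering $r$-partition.
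\end{theorem}

As in~\cite{rostam}, the statement for arbitrary orbits, which is Theorem~\ref{theorem:intro}, follows by passing to a power of $\sigma$.

\begin{corollary}
\label{corollary:orbits}
For any $\alpha \in Q^+$ with $\P_\alpha$ non-empty, we have $\min\{\#[\bl] : \bl \in \P_\alpha\} = \#[\alpha]$.
\end{corollary}

\begin{proof}
Put $k \coloneqq \#[\alpha]$, a divisor of $p$. By~\eqref{equation:equivariance}, every $\bl \in \P_\alpha$ has $\#[\bl] \geq k$. The multicharge $\kappa$ is compatible with $(kd, k\eta, p/k)$, and the shift attached to this triple is $\sigma^k$, which fixes $\alpha$. Theorem~\ref{theorem:main} for this triple gives $\bmu \in \P_\alpha$ fixed by $\sigma^k$, so that $\#[\bmu] \leq k$.
\end{proof}

\section{Proof of the main theorem}
\label{section:proof}

\subsection{Adding orbits of nodes}

For $i \in \Z/e\Z$, define the stuttering element
\[
\theta_i \coloneqq \alpha_i + \alpha_{i+\eta} + \dots + \alpha_{i+(p-1)\eta} \in Q^+.
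\]

\begin{lemma}
\label{lemma:add}
If a stuttering $r$-partition $\bmu$ has at least $m$ addable $i$-nodes, then there is a stuttering $r$-partition $\bnu$ with $\alpha_\kappa(\bnu) = \alpha_\kappa(\bmu) + m\theta_i$.
\end{lemma}

\begin{proof}
Choose a set $X$ of $m$ addable $i$-nodes. As $\bmu$ is stuttering, $\sigma^j(X)$ consists of $m$ addable $(i+j\eta)$-nodes. For $0 \leq j < p$ these residues are distinct, so the sets $\sigma^j(X)$ are disjoint. Add their union, which is $\sigma$-stable, to $\Y(\bmu)$.
\end{proof}

\subsection{The dominant case}

We call $\alpha \in Q$ \emph{dominant} if $h_i(\alpha) \geq 0$ for all $i$.

\begin{lemma}
\label{lemma:dominant}
If $\alpha \in Q^+$ is stuttering and dominant, then $\P_\alpha$ contains a stuttering $r$-partition.
\end{lemma}

\begin{proof}
Among the stuttering $r$-partitions $\bmu$ with $\alpha_\kappa(\bmu) \leq \alpha$, which include the empty one, choose one with the most nodes. Write $\alpha - \alpha_\kappa(\bmu) = \sum_i b_i \alpha_i$, so that $b_i \geq 0$ and $b_{i+\eta} = b_i$. Suppose that the $b_i$ are not all zero. We claim that $\bmu$ has an addable $i$-node for some $i$ with $b_i > 0$.

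If the $b_i$ are all equal, any addable node will do. Otherwise, going round the cycle $\Z/e\Z$, we find $i$ such that $b_i$ is maximal and $b_{i+1} < b_i$. Then $b_i > 0$, and~\eqref{equation:h} gives
\[
h_i\bigl(\alpha_\kappa(\bmu)\bigr) = h_i(\alpha) + (b_i - b_{i-1}) + (b_i - b_{i+1}) > 0.
\]
By Lemma~\ref{lemma:hub} there is an addable $i$-node, as claimed.

Lemma~\ref{lemma:add} now gives a stuttering $\bnu$ with $\alpha_\kappa(\bnu) = \alpha_\kappa(\bmu) + \theta_i$. Since $b_{i+j\eta} = b_i \geq 1$ for all $j$, we have $\alpha_\kappa(\bnu) \leq \alpha$, which contradicts the choice of $\bmu$. Hence $\bmu \in \P_\alpha$.
\end{proof}

\subsection{Reflections}

\begin{lemma}
\label{lemma:reflection}
Let $\alpha \in Q^+$ be stuttering, and suppose that $m \coloneqq -h_i(\alpha)$ is positive for some $i$. Put $\alpha' \coloneqq \alpha - m\theta_i$.
\begin{enumerate}[(i)]
\item If $\P_\alpha$ is non-empty, then so is $\P_{\alpha'}$.
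\item If $\P_{\alpha'}$ contains a stuttering $r$-partition, then so does $\P_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\bl \in \P_\alpha$. For $0 \leq j < p$ we have $h_{i+j\eta}(\alpha) = -m$, so $\bl$ has at least $m$ removable $(i+j\eta)$-nodes by Lemma~\ref{lemma:hub}. Removing $m$ of them for each $j$ gives an element of $\P_{\alpha'}$.

(ii) First note that $\eta \geq 2$. Indeed, if $\eta = 1$ then all the coordinates of $\alpha$ are equal, and $h_i(\alpha) = \ell_i \geq 0$. It follows that $n_{i-1}(\theta_i) = n_{i+1}(\theta_i) = 0$, while $n_i(\theta_i) = 1$. Therefore
\[
h_i(\alpha') = h_i(\alpha) + 2m = m.
\]
By Lemma~\ref{lemma:hub}, a stuttering element of $\P_{\alpha'}$ has at least $m$ addable $i$-nodes, and Lemma~\ref{lemma:add} turns it into a stuttering element of $\P_\alpha$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
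We use induction on $|\alpha|$. If $\alpha$ is dominant, which includes the case $\alpha = 0$, apply Lemma~\ref{lemma:dominant}. If not, let $\alpha'$ be as in Lemma~\ref{lemma:reflection}. It is stuttering and satisfies $|\alpha'| < |\alpha|$. By part~(i) the set $\P_{\alpha'}$ is non-empty, and in particular $\alpha' \in Q^+$. By induction $\P_{\alpha'}$ contains a stuttering $r$-partition, and by part~(ii) so does $\P_\alpha$.
\end{proof}

\section{Application}
\label{section:application}

The proof gives a way to decide whether a stuttering $\alpha \in Q^+$ comes from an $r$-partition, and to construct a stuttering one when it does. Apply the step $\alpha \mapsto \alpha'$ of Lemma~\ref{lemma:reflection} repeatedly, for as long as the current element lies in $Q^+$ and is not dominant. Each step lowers the sum of the coordinates, so the process stops at some stuttering $\beta \in Q$.

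\begin{proposition}
The set $\P_\alpha$ is non-empty if and only if $\beta \in Q^+$.
\end{proposition}

\begin{proof}
If $\P_\alpha$ is non-empty, then so is $\P_\beta$ by Lemma~\ref{lemma:reflection}(i), and thus $\beta \in Q^+$. Conversely, if $\beta \in Q^+$ then $\beta$ is dominant, and Lemmas~\ref{lemma:dominant} and~\ref{lemma:reflection}(ii) give a stuttering element of $\P_\alpha$.
\end{proof}

No search is needed to find this element. Starting from the empty diagram, add orbits of addable nodes in any order, subject only to keeping the residue multiset $\leq \beta$. The proof of Lemma~\ref{lemma:dominant} shows that we cannot get stuck before reaching $\beta$. Then undo the steps $\alpha \mapsto \alpha'$ one at a time, using Lemma~\ref{lemma:add}.

\begin{example}
Let $d = 1$, $\eta = p = 2$ and $\kappa = (0,2)$, and write elements of $Q$ in coordinates. The bipartition $\bigl((2,1),(6,1)\bigr)$ has the stuttering residue multiset $\alpha = (2,3,2,3)$. We have $h_1(\alpha) = -2$, which leads to $\alpha' = (2,1,2,1)$. Next $h_0(\alpha') = -1$, which leads to the dominant element $\beta = (1,1,1,1)$. The greedy construction gives, for instance, $\bigl((2),(2)\bigr) \in \P_\beta$. Adding the orbit of one $0$-node gives $\bigl((3),(3)\bigr) \in \P_{\alpha'}$, and adding the orbits of two $1$-nodes gives $\bigl((4,1),(4,1)\bigr) \in \P_\alpha$.

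The greedy construction can fail if it is applied to $\alpha$ itself. It may reach $\bigl((2,2),(2,2)\bigr)$, which has residue multiset $(2,2,2,2)$ and no addable node of residue $1$ or $3$.
\end{example}

\end{document}
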